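\documentclass[runningheads,11pt]{llncs}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Approximation Schemes and Exact Algorithms for\\ Spatial Maximum-Entropy Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Spatial maximum-entropy sampling}
\institute{}
\maketitle

\begin{abstract}
The maximum-entropy sampling problem asks for an order-$s$ principal submatrix of a covariance matrix with greatest determinant. For general matrices, it is NP-hard to approximate within $c^s$ for some $c>1$. We show that this obstacle disappears for the standard covariance models of spatial statistics. For Mat\'ern covariances at arbitrary sites in any fixed dimension, interchange local search achieves ratio $(1+\varepsilon)^s$ in polynomial time, for every $\varepsilon>0$. With observation noise, we obtain the same ratio for every stationary covariance that has a spectral density, also under a fixed number of side constraints with small integer coefficients. Already in the plane, there is no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. For totally nonnegative matrices, which include the Gaussian kernel on a line, we determine the concave envelope of the objective and solve the problem exactly in polynomial time.

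\keywords{maximum-entropy sampling \and approximation scheme \and local search \and Mat\'ern covariance \and total positivity}
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C$ be a symmetric positive definite matrix indexed by $N:=\{1,\ldots,n\}$, and let $0<s<n$. For $S\subseteq N$, let $f(S):=\ldet C[S]$ be the logarithm of the principal minor indexed by $S$, with $f(\emptyset):=0$. Writing $S(x)$ for the support of $x$, the \emph{constrained maximum-entropy sampling problem} is
\begin{equation}\tag{CMESP}\label{CMESP}
z:=\max\left\{f(S(x)) ~:~ \mathbf{e}^\top x=s,~x\in\{0,1\}^n,~Ax\le b\right\}.
\end{equation}
Without the side constraints $Ax\le b$, it is called MESP. The problem comes from spatial design \cite{SW}: $C$ is the covariance of a Gaussian field at $n$ candidate sites, and we want the $s$ sites whose observations have greatest entropy. Its main application is to environmental monitoring networks (see \cite{FLbook}).

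MESP is NP-hard \cite{KLQ}, and exact methods use branch-and-bound. Much work has gone into the upper bounds, notably the BQP bound \cite{BQP}, the linx bound \cite{linx}, and the factorization bound \cite{Nikolov,LiXie}. Chen, Fampa and Lee \cite{CFL} strengthened all three by generalized scaling, and \cite{SKK} developed this further. These methods treat $C$ as an arbitrary matrix, and in that generality there is a firm limit. The algorithm of \cite{Nikolov} has additive error $s+o(s)$, but for some $\varepsilon_0>0$ it is NP-hard to achieve additive error $\varepsilon_0s$ \cite{CMI}. Recent algorithms for partition constraints also have error $O(s)$ \cite{BX,SV}. For the usual interchange heuristic, the known error bound is of order $s\log s$ \cite{LiXie}.

The known tractable cases are sparse. The survey \cite{survey} lists only those of \cite{AL}, where the support graph of $C$ or $C^{-1}$ is a path or a spider with boundedly many legs. Stars are already hard \cite{Ohsaka}. Spatial covariance matrices, on the other hand, are dense and can be very badly conditioned. For them there are greedy and column-selection methods \cite{KSG,CJS}, but to our knowledge no polynomial-time method was known to have error $\varepsilon s$ for every $\varepsilon>0$. We give such a method.

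\subsubsection{Terminology.}
An \emph{approximation scheme} returns, for each fixed $\varepsilon>0$ and in polynomial time, a feasible $S$ with $f(S)\ge z-\varepsilon s$. So the determinant is within a factor $e^{\varepsilon s}$ of optimal. The scheme is \emph{fully polynomial} if its time is also polynomial in $1/\varepsilon$. As in \cite{CFL}, \emph{g-scaling} replaces $C$ by $\Diag(\Upsilon)C\Diag(\Upsilon)$ with $\Upsilon\in\R^n_{++}$, and \emph{o-scaling} multiplies $C$ by a positive scalar.

Kernel matrices have irrational entries. We assume that these can be computed in time polynomial in the number of bits requested, and we let running times depend polynomially on $\log\cond(C)$. This quantity is polynomial in the input length when $C$ is rational, and also for Mat\'ern matrices (see the proof of Thm.~\ref{thm:spatial}.\emph{i}).

\subsubsection{Organization and contributions.}
In \S\ref{sec:local}, we introduce a separator condition on $C$, and we show that under it every local optimum of the interchange heuristic is nearly a global optimum. In \S\ref{sec:spatial}, we verify the condition for a class of covariances that contains the Mat\'ern family. This gives our main result, an approximation scheme for MESP that assumes nothing about the positions of the sites, the range, or the noise. We also obtain a scheme for \ref{CMESP} with general stationary covariances and noisy observations, and we rule out a fully polynomial scheme in the plane. In \S\ref{sec:line}, we give an exact convex relaxation and a polynomial-time algorithm for totally nonnegative $C$. In \S\ref{sec:conc}, we list what remains open. Complete proofs are in \S\ref{sec:proofs}.

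\subsubsection{Notation.}
$M[I,J]$ is the submatrix with rows $I$ and columns $J$, and $M[I]:=M[I,I]$. Eigenvalues $\lambda_j$ and singular values $\sigma_j$ are in nonincreasing order, and $\cond(C):=\lambda_1(C)/\lambda_n(C)$. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We write $\|a\|_C:=(a^\top Ca)^{1/2}$ and $[\Delta,C]:=\Delta C-C\Delta$. The all-ones vector is $\mathbf{e}$, symmetric difference is $\triangle$, and $\wedge,\vee$ are the componentwise minimum and maximum.

\section{Interchange bound}\label{sec:local}

Let $t\ge1$ be an integer. We call an $s$-set $S$ \emph{$t$-stable} if $f(S')\le f(S)+1/t$ for every $s$-set $S'$ with $|S'\setminus S|\le t$. The \emph{$t$-interchange heuristic} starts anywhere and makes exchanges of at most $t$ elements, each gaining at least $1/(2t)$, until the set is $t$-stable. All values of $f$ on $s$-sets lie in an interval of length $s\log\cond(C)$. So there are at most $2ts\log\cond(C)$ exchanges, each found by examining $n^{O(t)}$ sets.

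\begin{defn}\label{def:sep}
Let $c\ge2$ and $0<\alpha\le1/2$. We call $C$ \emph{$(c,\alpha)$-separable} if, for every $U\subseteq N$ with $m:=|U|\ge1$, there are a partition $U=U_0\cup U_1\cup T$, a real diagonal matrix $\Delta$ of order $n$, and a subspace $\mathcal{L}\subseteq\R^n$ such that:
\begin{itemize}
\item[(a)] $|U_0|,|U_1|\le(1-1/c)m$ and $|T|\le cm^{1-\alpha}$;
\item[(b)] $\Delta_{ii}=0$ for $i\in U_0$, and $\Delta_{ii}=1$ for $i\in U_1$;
\item[(c)] $\mathcal{L}$ has codimension at most $cm^{1-\alpha}$, and
\[
\left|a^\top[\Delta,C]a'\right|\le cm^{-\alpha}\|a\|_C\|a'\|_C\qquad\text{for all }a,a'\in\mathcal{L}.
\]
\end{itemize}
\end{defn}

\noindent If $\Delta$ commuted with $C$, then $U_0$ and $U_1$ would lie in independent blocks of $C$. Condition (c) asks for this only approximately, and it measures the error in the norm of $C$ itself. That is why no condition number appears in the first two parts of the next theorem.

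\begin{thm}\label{thm:local}
Let $C$ be $(c,\alpha)$-separable.
\begin{itemize}
\item[\ref{thm:local}.i.] The following are also $(c,\alpha)$-separable: every g-scaling of $C$, the matrix $C+\Diag(w)$ for $w\ge0$, the inverse $C^{-1}$, and all principal submatrices and Schur complements of $C$.
\item[\ref{thm:local}.ii.] For MESP, every $t$-stable set $S$ satisfies
\[
z\le f(S)+c'\min\{s,n-s\}\,t^{-\alpha/8},
\]
where $c'$ depends only on $c$ and $\alpha$.
\item[\ref{thm:local}.iii.] Suppose that $C\succeq I$, that $C_{ii}\le\Lambda$ for all $i$, and that $A$ has at most $L$ distinct columns. If \ref{CMESP} is feasible and $t\ge3L$, then in $n^{O(t)}$ times polynomial time we can find a feasible $S$ with $z\le f(S)+c''s\,t^{-\alpha/8}$. Here $c''$ depends only on $c,\alpha,\Lambda,L$.
\end{itemize}
\end{thm}

\noindent By Thm.~\ref{thm:local}.\emph{i}, the guarantee of Thm.~\ref{thm:local}.\emph{ii} survives complementation, linear terms in the objective, and the fixing of variables at 0 or 1. In particular, it applies to the extension of an existing network.

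The use of separators to analyze local search goes back to \cite{CH,MR}; see also \cite{CKM,FRS}. In those works the objective is a sum of local terms. Here it is not, and the effect of changing one site depends on all other selected sites. We handle this by pivoting $C$ on the local optimum. An off-diagonal block of the pivoted matrix turns out to be a compression of $[\Delta,C]$, whatever the pivot set is.

\section{Spatial covariances}\label{sec:spatial}

Let $p_1,\ldots,p_n$ be distinct sites in $\R^D$. An even, nonnegative, integrable function $h$ on $\R^D$ is the \emph{spectral density} of the stationary covariance
\[
k(p):=\int_{\R^D}e^{\mathrm{i}\,\omega\cdot p}\,h(\omega)\,d\omega .
\]
The associated \emph{kernel matrix} is $K:=(k(p_i-p_j))_{i,j\in N}$.

\begin{defn}\label{def:reg}
For $\kappa>0$, we call $h$ \emph{$\kappa$-regular} if it is positive and
\[
h(\omega)\le h(\omega')\left(1+\frac{|\omega-\omega'|}{|\omega|}\right)^{\kappa}\qquad\text{for all }\omega,\omega'\ne0 .
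\]
\end{defn}

\noindent Sums, positive multiples and dilations of $\kappa$-regular densities are $\kappa$-regular. The \emph{Mat\'ern} covariance with smoothness $\nu>0$ and range $\ell>0$ has density proportional to $(\ell^{-2}+|\omega|^2)^{-\nu-D/2}$. It is $(2\nu+D)$-regular for every $\ell$, because
\[
\frac{\ell^{-2}+|\omega'|^2}{\ell^{-2}+|\omega|^2}\le\max\left\{1,\frac{|\omega'|^2}{|\omega|^2}\right\}.
\]
The case $\nu=1/2$ is the exponential covariance $e^{-|p|/\ell}$. Geometric anisotropy is covered by a linear change of the sites.

\begin{thm}\label{thm:spatial}
Fix the dimension $D$.
\begin{itemize}
\item[\ref{thm:spatial}.i.] If $h$ is $\kappa$-regular, then every kernel matrix $K$ of $h$ is $(c,\alpha)$-separable, where $c$ and $\alpha$ depend only on $D$ and $\kappa$.
\item[\ref{thm:spatial}.ii.] For such $K$, let $C=\Diag(\Upsilon)K\Diag(\Upsilon)+\Diag(w)$, with arbitrary $\Upsilon>0$ and $w\ge0$. The $t$-interchange heuristic is an approximation scheme for MESP, with $t$ bounded by a polynomial in $1/\varepsilon$ that depends only on $D$ and $\kappa$.
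\item[\ref{thm:spatial}.iii.] Fix $\Lambda\ge1$, an integer $L$, and any covariance $k$ that has a spectral density and $k(0)=1$. There is an approximation scheme for \ref{CMESP} on the instances where
\[
C=\bigl(k((p_i-p_j)/\ell)\bigr)_{i,j\in N}+\Diag(w),\qquad \ell>0,\quad 1/\Lambda\le w_i\le\Lambda,
\]
and $A$ has at most $L$ distinct columns.
\item[\ref{thm:spatial}.iv.] For $D=2$ and $C_{ij}=e^{-|p_i-p_j|/\ell}$, with rational sites and range, MESP is NP-hard. It has no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{itemize}
\end{thm}

\noindent Thm.~\ref{thm:spatial}.\emph{ii} allows noise-free observations and sites that cluster at many scales, so conditional variances can be arbitrarily small. Thm.~\ref{thm:spatial}.\emph{iii} covers the Gaussian, spherical and rational quadratic models with noise. Its condition on $A$ holds for a fixed number of constraints with bounded integer coefficients, as in the experiments of \cite{CFL}, and for quotas over a fixed number of regions. The constraints are satisfied exactly.

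Regularity of $h$ is similar in spirit to the conditions under which Stein \cite{Stein} established the screening effect. Low-rank structure in Green's functions and kernel matrices is well known in numerical analysis \cite{BH,SSO}. What we need is an estimate that is uniform over all sets of sites and all conditioning. The proof of Thm.~\ref{thm:spatial}.\emph{i} combines the sphere-separator argument of \cite{MTTV,SmW} with a commutator estimate of the kind used for pseudodifferential operators. Thm.~\ref{thm:spatial}.\emph{iv} adapts the reduction of \cite{CCJ} for unit disk graphs.

\section{Totally nonnegative covariances}\label{sec:line}

A matrix is \emph{totally nonnegative} if all of its minors are nonnegative. For increasing sites on a line, examples are the Gaussian kernel $e^{-(p-p')^2/\ell^2}$, the Mat\'ern kernels with $\nu\in\{\frac12,\frac32,\ldots\}$, and Brownian motion (see \cite{Karlin}). Positive definite tridiagonal matrices and their inverses are also examples, after sign changes that preserve all principal minors (see \cite{FJ}).

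For $x\in[0,1]^n$, let $H_j:=x_1+\cdots+x_j$, with $H_0:=0$. For $\theta\in[0,1)$, the \emph{systematic sample} \cite{Madow} is
\[
S_\theta(x):=\{j\in N ~:~ \lfloor H_j+\theta\rfloor>\lfloor H_{j-1}+\theta\rfloor\}.
\]
As $\theta$ varies, at most $n+1$ different sets occur. We define
\[
f_{\mathrm{sys}}(x):=\int_0^1f(S_\theta(x))\,d\theta .
\]

\begin{thm}\label{thm:line}
Let $C$ be positive definite and totally nonnegative.
\begin{itemize}
\item[\ref{thm:line}.i.] $f_{\mathrm{sys}}$ is the least concave function on $[0,1]^n$ that agrees with $f(S(x))$ on $\{0,1\}^n$.
\item[\ref{thm:line}.ii.] Suppose that $b$ is integral and that each row of $A$ is, up to sign, a $0/1$ vector whose ones are consecutive. Then
\[
z=\max\left\{f_{\mathrm{sys}}(x) ~:~ \mathbf{e}^\top x=s,~0\le x\le\mathbf{e},~Ax\le b\right\}.
\]
\item[\ref{thm:line}.iii.] For such $A$ and $b$, \ref{CMESP} can be solved to additive error $\eta$ in time polynomial in the input length and $\log(1/\eta)$. For rational $C$, it can be solved exactly in polynomial time.
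\end{itemize}
\end{thm}

\noindent By Thm.~\ref{thm:line}.\emph{i}, on this class $f_{\mathrm{sys}}$ lies below the linx and factorization objectives under every g-scaling. Thm.~\ref{thm:line}.\emph{iii} extends the tridiagonal case of \cite{AL} to a class of dense matrices, and it allows quotas on intervals and minimum spacings.

The inequality between minors behind the theorem (Lem.~\ref{lem:minors}) is known from algebraic combinatorics \cite{Skandera,LPP}. Farber and Postnikov \cite{FP} used inequalities of this type to describe the largest minors in the positive Grassmannian. The passage from a lattice inequality to a concave envelope follows \cite{Hajek,Murota}. Emmerich \cite{Emmerich} used the same lattice of subsets to minimize Riesz energy, a pairwise objective, on a line. We have not found the consequence for MESP in the literature.

\section{Conclusion}\label{sec:conc}

For Mat\'ern covariances, MESP has an approximation scheme in every fixed dimension. It has no fully polynomial scheme in the plane unless $\mathrm{P}=\mathrm{NP}$, and on a line it is polynomially solvable for half-integer smoothness without noise.

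The value of $t$ that our proof requires is far too large for practice, and we report no experiments. Finding the true dependence of the error on $t$ would be useful. Two cases are not covered by Thm.~\ref{thm:spatial}: the noise-free Gaussian kernel for $D\ge2$, whose density is not regular, and side constraints without noise. Finally, any totally nonnegative $C'\succeq C$ gives an upper bound for a general instance through Thm.~\ref{thm:line}, and such bounds could be tested in branch-and-bound.

\section{Appendix: Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:local}}

\paragraph{Part i.}
We keep the partition and $\Delta$. For g-scaling, substitute $\Diag(\Upsilon)a$ for $a$, and use that diagonal matrices commute. Adding $\Diag(w)$ leaves $[\Delta,C]$ unchanged and does not decrease $\|\cdot\|_C$. For the inverse, let $v=Ca$ and $v'=Ca'$. Then $v^\top[\Delta,C^{-1}]v'=-a^\top[\Delta,C]a'$ and $\|v\|_{C^{-1}}=\|a\|_C$. For a principal submatrix, restrict $\Delta$ and intersect $\mathcal{L}$ with the coordinate subspace. A Schur complement is the inverse of a principal submatrix of $C^{-1}$.

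\paragraph{Parts ii and iii.}
We treat these together. In part \emph{ii}, all of $N$ is one \emph{class}, and $L:=1$. In part \emph{iii}, two indices are in the same class if their columns of $A$ are equal. Feasibility then depends only on the number of indices selected from each class. We enumerate the at most $(n+1)^L$ feasible vectors of class counts. For each, we run the $t$-interchange heuristic using only exchanges that preserve the counts, and we return the best result.

Let $S^*$ be an optimal solution. Let $S$ be the given $t$-stable set in part \emph{ii}, and the result for the counts of $S^*$ in part \emph{iii}. Call $U\subseteq N$ \emph{balanced} if $U\cap S$ and $U\setminus S$ have equally many elements in each class. Then $U^*:=S\triangle S^*$ is balanced, and $|U^*|\le2\min\{s,n-s\}$. The constants $c_1,c_2,\ldots$ below depend only on $c,\alpha$ and, in part \emph{iii}, on $\Lambda,L$.

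\paragraph{Step 1: pivoting on $S$.}
Let $\bar S:=N\setminus S$, and define
\[
Q:=C[S]^{-1},\quad B:=C[\bar S,S]\,Q,\quad R:=C[\bar S]-B\,C[S,\bar S],\quad
M:=\begin{pmatrix}Q&-B^\top\\ B&R\end{pmatrix}.
\]
The matrix $M$, indexed by $N$, is the principal pivot transform of $C$. Its symmetric part is block diagonal with positive definite blocks $Q$ and $R$. Tucker's identity (see \cite{Tsat}) states that
\begin{equation}\label{eq:tucker}
\det M[U]=\frac{\det C[S\triangle U]}{\det C[S]}\qquad\text{for all }U\subseteq N.
\end{equation}
So we must bound $\ldet M[U^*]=z-f(S)$, and we know that
\begin{equation}\label{eq:stable}
\det M[U]\le e^{1/t}\qquad\text{for balanced $U$ with }|U|\le2t .
\end{equation}

We claim that we may assume $|M_{ij}|\le\mu$ for all $i,j$, where $\mu:=2$ in part \emph{ii} and $\mu:=\max\{2,\Lambda\}$ in part \emph{iii}. For $i\in S$ and $j\in\bar S$, we have $\det M[\{i,j\}]=Q_{ii}R_{jj}+B_{ji}^2$. In part \emph{ii}, this is less than $4$ by \eqref{eq:stable}. O-scaling by $\gamma$ divides $Q$ by $\gamma$, multiplies $R$ by $\gamma$, and leaves $B$ and the statement to be proved unchanged. We choose $\gamma$ so that $\max_iQ_{ii}=\max_jR_{jj}$. Both maxima are then at most $2$, and the claim follows. In part \emph{iii}, all conditional variances lie in $[1,\Lambda]$. That is,
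\begin{equation}\label{eq:lip}
0\le f(V\cup\{j\})-f(V)\le\log\Lambda\qquad\text{for all $V$ and }j\notin V.
\end{equation}
By \eqref{eq:tucker}, it follows that $Q_{ii}\le1$, $R_{jj}\le\Lambda$ and $B_{ji}^2\le\Lambda$, which gives the claim.

\paragraph{Step 2: separators for $M$.}
For a matrix $E$, let
\[
\rho(E):=\sum_j\min\{1,\sigma_j(E)\}=\min_{E'}\left\{\rank E'+\|E-E'\|_*\right\}.
\]
The two expressions agree by the Eckart--Young--Mirsky theorem. The second shows that $\rho$ is subadditive, is at most the rank, and does not increase when we pass to a submatrix. Let $J$ be diagonal with entries $1$ on $S$ and $-1$ on $\bar S$. Then $JM$ is symmetric, so $\rho(M[X,Y])=\rho(M[Y,X])$ for all $X,Y\subseteq N$.

Given $U$ with $|U|=m$, take $U_0,U_1,T,\Delta,\mathcal{L}$ from Def.~\ref{def:sep}. We claim that
\begin{equation}\label{eq:cut}
\rho(M[U_1,U_0])\le(2+\mu)\,c\,m^{1-\alpha}.
\end{equation}
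For $x\in\R^n$, define $a,v\in\R^n$ by
\[
(a_j,v_j):=((Mx)_j,\,x_j)\ \text{ for }j\in S,\qquad
(a_j,v_j):=(x_j,\,(Mx)_j)\ \text{ for }j\in\bar S.
\]
Block multiplication gives $v=Ca$, and so $a^\top Ca=x^\top Mx$. Let $G$ be the matrix of the linear map $x\mapsto C^{1/2}a$. Its $j$-th column has squared norm $M_{jj}\le\mu$.

Now let $x$ be supported on $U_1$, and let $x'$, with associated vectors $a',v'$, be supported on $U_0$. Then $\Delta x=x$ and $\Delta x'=0$, so
\begin{align*}
a'^\top[\Delta,C]a&=\sum_j\Delta_{jj}\,(a'_jv_j-v'_ja_j)\\
&=\sum_j\Delta_{jj}J_{jj}\bigl(x_j(Mx')_j-x'_j(Mx)_j\bigr)=x^\top JMx'.
\end{align*}
Therefore
\[
(JM)[U_0,U_1]=G[N,U_0]^\top Z\,G[N,U_1],\qquad\text{where }Z:=C^{-1/2}[\Delta,C]\,C^{-1/2}.
\]
Let $\Pi$ be the orthogonal projector onto $C^{1/2}\mathcal{L}$. By Def.~\ref{def:sep}(c), $\|\Pi Z\Pi\|\le cm^{-\alpha}$ and $\rank(Z-\Pi Z\Pi)\le2cm^{1-\alpha}$. The contribution of $\Pi Z\Pi$ to the product has nuclear norm at most
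\[
cm^{-\alpha}\,\|G[N,U_0]\|_F\,\|G[N,U_1]\|_F\le c\mu m^{1-\alpha}.
\]
This proves \eqref{eq:cut}.

Next, we show that every $U$ with $|U|=m$ has a linear order in which
\begin{equation}\label{eq:prefix}
\rho(M[P,U\setminus P])\le c_1m^{1-\alpha}\qquad\text{for every initial segment }P.
\end{equation}
List $U_1$, then $T$, then $U_0$, with $U_1$ and $U_0$ ordered recursively. The matrix $M[P,U\setminus P]$ is a sum of at most three pieces, padded with zeros. The first consists of the rows and columns indexed by $T$, and it has rank at most $|T|$. The second is a submatrix of $M[U_1,U_0]$. The third is the matrix of an initial segment within $U_1$ or within $U_0$. By \eqref{eq:cut} and induction on $m$, we get \eqref{eq:prefix} with
\[
c_1:=\frac{(3+\mu)c}{1-(1-1/c)^{1-\alpha}} .
\]

\paragraph{Step 3: splitting a balanced set.}
Fix $\delta\in(0,1]$, and let $\Psi(U):=\ldet(M[U]+\delta I)$. We have
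\begin{equation}\label{eq:expand}
e^{\Psi(U)}=\sum_{V\subseteq U}\delta^{|U\setminus V|}\det M[V].
\end{equation}
All terms are positive by \eqref{eq:tucker}, so $\ldet M[U]\le\Psi(U)$.

Let $U$ be balanced with $m:=|U|>2t$. We claim that $U$ has a partition into balanced sets $X,Y$, each of size at most $2m/3$, such that
\begin{equation}\label{eq:split}
\Psi(U)\le\Psi(X)+\Psi(Y)+c_2\,m^{1-\alpha/2}/\delta .
\end{equation}
We use the necklace theorem \cite{GW}: a sequence with an even number of beads of each of $r$ colors can be cut in at most $r$ places, so that the pieces form two shares that each have half of every color.

Order $U$ as in \eqref{eq:prefix}. Color each element by its class and by whether it lies in $S$. For each class whose two colors have odd size, set aside one element of each of these colors. Apply the necklace theorem to the rest. Let $Y$ be one share, and let $X:=U\setminus Y$. Both sets are balanced, and $m/2-L\le|Y|\le m/2$. This gives the size bound when $m\ge6L$. The only other case is $L=1$ and $m=4$, where nothing is set aside.

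The partition cuts the order into at most $6L+1$ intervals. Write $M[U]=M_0+E$, where $M_0$ is block diagonal with blocks $M[X]$ and $M[Y]$. For each interval except the last, the entries of $E$ with row in that interval and column in a later one form a submatrix of a matrix in \eqref{eq:prefix}. Treating the transposed positions in the same way, we get $\rho(E)\le12Lc_1m^{1-\alpha}$. Also $\|E\|\le\mu m$.

The symmetric part of $M_0+\delta I$ is at least $\delta I$, so $\|(M_0+\delta I)^{-1}\|\le1/\delta$. Weyl's inequality $|\det(I+F)|\le\prod_j(1+\sigma_j(F))$, applied to $F=(M_0+\delta I)^{-1}E$, gives
\[
\Psi(U)-\Psi(X)-\Psi(Y)\le\sum_j\log\left(1+\frac{\sigma_j(E)}{\delta}\right)\le\frac{\rho(E)\log(1+\mu m)}{\delta}.
\]
For the last step, we used $\log(1+\sigma/\delta)\le\log(1+\sigma)/\delta$ and $\log(1+\mu m)\ge1$. Since $\log(1+\mu m)=O(m^{\alpha/2})$, this proves \eqref{eq:split}.

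\paragraph{Step 4: small balanced sets.}
Let $U$ be balanced with $m:=|U|\le2t$. We claim that
\begin{equation}\label{eq:leaf}
\Psi(U)\le1/t+c_3\,m\,\delta^{1/3}.
\end{equation}
In part \emph{iii}, \eqref{eq:tucker} and \eqref{eq:lip} give $\det M[V]\le\Lambda^{|U\setminus V|}\det M[U]$ for $V\subseteq U$. Then \eqref{eq:stable} and \eqref{eq:expand} give $\Psi(U)\le1/t+m\Lambda\delta$, as required.

In part \emph{ii}, let $V\subseteq U$, and write $V_1:=V\cap S$, $V_2:=V\setminus S$ and $d:=\bigl||V_2|-|V_1|\bigr|$. We first show that
\begin{equation}\label{eq:unbal}
\det M[V]\le e^{1/t}\,2^d\binom md^2 .
\end{equation}
For $d=0$, this is \eqref{eq:stable}. Suppose that $|V_1|=q$ and $|V_2|=q+d$ with $d\ge1$. The opposite case is the same with the roles of $Q$ and $R$ exchanged. Let
\[
\Sigma:=R[V_2]+B[V_2,V_1]\,Q[V_1]^{-1}B[V_2,V_1]^\top .
\]
For every $V'\subseteq V_2$, we have $\det M[V_1\cup V']=\det Q[V_1]\det\Sigma[V']$. The second summand of $\Sigma$ has rank at most $q$, so $\lambda_{q+j}(\Sigma)\le\lambda_j(R[V_2])$. Since $\tr R[V_2]\le2m$, the product of the $d$ least eigenvalues of $\Sigma$ is at most $(2m/d)^d\le2^d\binom md$. The product of the $q$ greatest eigenvalues is at most the $q$-th elementary symmetric function of the eigenvalues, which is $\sum_{|V'|=q}\det\Sigma[V']$. This sum has at most $\binom md$ terms, and each set $V_1\cup V'$ in it is balanced. So \eqref{eq:unbal} follows from \eqref{eq:stable}.

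Let $y:=\delta^{-1/3}\ge1$. Then $\binom md\le y^d(1+1/y)^m\le y^de^{m/y}$. Also $d\le|U\setminus V|$, because $U$ is balanced. Substituting \eqref{eq:unbal} in \eqref{eq:expand}, we obtain
\[
e^{\Psi(U)}\le e^{1/t}\,e^{2m/y}\,(1+2\delta y^2)^m\le\exp\left(1/t+4m\delta^{1/3}\right).
\]
This proves \eqref{eq:leaf}.

\paragraph{Step 5: summation.}
Split $U^*$ repeatedly by Step 3 until all parts have size at most $2t$. When a set of size $m$ is split, charge $c_2m^{-\alpha/2}/\delta$ to each of its elements. The sizes of the split sets that contain a given element all exceed $2t$, and they decrease by a factor of at least $3/2$ each time. So the total charge to that element is at most $c_4t^{-\alpha/2}/\delta$. There are at most $|U^*|$ final parts. By \eqref{eq:split} and \eqref{eq:leaf},
\[
z-f(S)\le\Psi(U^*)\le|U^*|\left(\frac1t+c_3\delta^{1/3}+\frac{c_4t^{-\alpha/2}}{\delta}\right).
\]
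Taking $\delta:=t^{-3\alpha/8}$ proves both parts. \qed

\subsection{Proof of Theorem \ref{thm:spatial}}

\paragraph{Part i.}
Constants implied by $\lesssim$ depend only on $D$ and $\kappa$. Let
\[
d:=\lceil\kappa/2\rceil+D+2,\qquad\alpha:=\frac1{2D(d+1)}.
\]
For $a\in\R^n$, let $\hat a(\omega):=\sum_ia_ie^{\mathrm{i}\,\omega\cdot p_i}$. Then $a^\top Ka'=\int h\,\hat a\,\overline{\hat a'}$. Since $h>0$ and the sites are distinct, $K$ is positive definite.

Let $U\subseteq N$ and $m:=|U|$. If $m<4\cdot9^D$, we take $T:=U$, $\Delta:=0$ and $\mathcal{L}:=\R^n$, which is valid once $c\ge4\cdot9^D$. So assume that $m\ge4\cdot9^D$.

\paragraph{Step 1: the partition.}
Take a smallest closed ball that contains at least $m/(2\cdot9^D)$ sites of $U$. Its radius is positive. Regularity is invariant under dilation, so we may assume that this is the unit ball centered at $0$. The ball of radius $2$ is covered by $9^D$ balls of radius $1/2$. By minimality, it contains at most $m/2$ sites of $U$.

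Let $\tau:=1/\lceil m^\alpha\rceil$. For some $r\in\{1,1+\tau,\ldots,2-\tau\}$, the shell $r<|p|<r+\tau$ contains at most $m^{1-\alpha}$ sites of $U$. Let $T$ consist of these, let $U_1$ consist of those with $|p|\le r$, and let $U_0$ be the rest. Then Def.~\ref{def:sep}(a) holds.

Fix a smooth function $\psi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Let
\[
\chi(p):=\psi\bigl((|p|-r)/\tau\bigr),\qquad\Delta:=\Diag(\chi(p_1),\ldots,\chi(p_n)).
\]
Then Def.~\ref{def:sep}(b) holds. The function $\chi$ vanishes outside the ball of radius $2$, and its derivatives of order at most $d$ are $\lesssim\tau^{-d}$.

\paragraph{Step 2: basic estimates.}
Def.~\ref{def:sep}(c) is homogeneous in $K$, so we may assume that $h(\omega_0)=1$ for some unit vector $\omega_0$. Comparing with $\omega_0$ in Def.~\ref{def:reg}, in both orders, gives
\begin{equation}\label{eq:hbounds}
(2+|\omega|)^{-\kappa}\le h(\omega)\le(2+1/|\omega|)^{\kappa}.
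\end{equation}
Let $g$ be smooth and supported in a ball of radius $2$, and write $g(p)=\int\tilde g(\xi)e^{\mathrm{i}\,\xi\cdot p}d\xi$. Let $\|g\|_{(d)}$ be the greatest absolute value of its derivatives of order at most $d$. Integration by parts gives
\begin{equation}\label{eq:decay}
|\tilde g(\xi)|\lesssim\|g\|_{(d)}(1+|\xi|)^{-d}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:hbounds} and \eqref{eq:decay},
\begin{equation}\label{eq:dual}
\Bigl|\sum_ia_i\,g(p_i)\Bigr|=\Bigl|\int\tilde g\,\hat a\Bigr|\le\Bigl(\int|\tilde g|^2/h\Bigr)^{1/2}\|a\|_K\lesssim\|g\|_{(d)}\|a\|_K .
\end{equation}

Let $W:=m^{1/(2D)}$, so that $\tau^{-d}/W\le2^dm^{-\alpha}$. Define
\[
\zeta(\omega):=\min\{1,\max\{0,|\omega|/W-1\}\},\qquad h_1:=\zeta h,\qquad h_0:=h-h_1 .
\]
Then $K=K_0+K_1$, where $K_0$ and $K_1$ are the kernel matrices of $h_0$ and $h_1$. Both are positive semidefinite. We bound their commutators with $\Delta$ separately.

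\paragraph{Step 3: high frequencies.}
Suppose that $h_1(\omega)>h_1(\omega')$, and let $u:=|\omega-\omega'|/W$. Then $|\omega|>W$, so regularity gives
\[
h(\omega')\ge h(\omega)(1+u)^{-\kappa}\ge h(\omega)(1-\kappa u).
\]
Since $|\zeta(\omega)-\zeta(\omega')|\le u$, we get
\begin{align*}
h_1(\omega)-h_1(\omega')&=\zeta(\omega')\bigl(h(\omega)-h(\omega')\bigr)+h(\omega)\bigl(\zeta(\omega)-\zeta(\omega')\bigr)\\
&\le(\kappa+1)\,u\,h(\omega)\le(\kappa+1)\,u\,(1+u)^{\kappa/2}\sqrt{h(\omega)h(\omega')} .
\end{align*}
Because $W\ge1$, it follows that for all nonzero $\omega,\omega'$,
\[
|h_1(\omega)-h_1(\omega')|\lesssim W^{-1}(1+|\omega-\omega'|)^{1+\kappa/2}\sqrt{h(\omega)h(\omega')} .
\]
We have $\widehat{\Delta a}(\omega)=\int\tilde\chi(\omega'-\omega)\,\hat a(\omega')\,d\omega'$, and $\chi$ is real. Hence
\[
a^\top[\Delta,K_1]a'=\iint\tilde\chi(\omega'-\omega)\bigl(h_1(\omega)-h_1(\omega')\bigr)\,\hat a(\omega')\,\overline{\hat a'(\omega)}\,d\omega\,d\omega' .
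\]
Apply Young's convolution inequality to $\sqrt h\,|\hat a|$ and $\sqrt h\,|\hat a'|$, and then use \eqref{eq:decay}. For all $a,a'\in\R^n$, this gives
\begin{equation}\label{eq:high}
\bigl|a^\top[\Delta,K_1]a'\bigr|\lesssim\frac{\|a\|_K\|a'\|_K}{W}\int|\tilde\chi(\xi)|(1+|\xi|)^{1+\kappa/2}d\xi\lesssim\frac{\tau^{-d}}{W}\,\|a\|_K\|a'\|_K .
\end{equation}

\paragraph{Step 4: low frequencies.}
Let $q:=\lceil44W+\kappa\rceil$. Let $\mathcal{L}$ consist of the $a\in\R^n$ with $\sum_ia_i\chi(p_i)P(p_i)=0$ for every polynomial $P$ of degree less than $q$. Its codimension is at most $q^D\lesssim m^{1/2}\le m^{1-\alpha}$.

Let $a\in\mathcal{L}$ and $0<|\omega|\le2W$. Expanding the exponential,
\[
\widehat{\Delta a}(\omega)=\sum_{j\ge q}\frac{\mathrm{i}^j}{j!}\sum_ia_i\,g_j(p_i),\qquad\text{where }g_j(p):=\chi(p)(\omega\cdot p)^j .
\]
We have $\|g_j\|_{(d)}\lesssim\tau^{-d}j^d(2|\omega|)^j\lesssim\tau^{-d}(4|\omega|)^j$. For $j\ge\kappa$, \eqref{eq:hbounds} gives
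\[
\sqrt{h(\omega)}\,|\omega|^j\le(2|\omega|+1)^{\kappa/2}|\omega|^{j-\kappa/2}\lesssim(2W)^j .
\]
For $j\ge q\ge16eW$, we have $(8W)^j/j!\le(8eW/j)^j\le2^{-j}$. So \eqref{eq:dual} yields
\[
\sqrt{h(\omega)}\,\bigl|\widehat{\Delta a}(\omega)\bigr|\lesssim\tau^{-d}\|a\|_K\sum_{j\ge q}\frac{(8W)^j}{j!}\lesssim\tau^{-d}2^{-q}\|a\|_K .
\]
Now $h_0\le h$, and $h_0$ vanishes for $|\omega|>2W$. Therefore
\[
\|\Delta a\|_{K_0}\lesssim\tau^{-d}W^{D/2}2^{-q}\|a\|_K\lesssim\frac{\tau^{-d}}{W}\|a\|_K .
\]
Since $0\preceq K_0\preceq K$, for $a,a'\in\mathcal{L}$ we conclude that
\[
\bigl|a^\top[\Delta,K_0]a'\bigr|\le\|\Delta a\|_{K_0}\|a'\|_K+\|a\|_K\|\Delta a'\|_{K_0}\lesssim\frac{\tau^{-d}}{W}\,\|a\|_K\|a'\|_K .
\]
Together with \eqref{eq:high}, this proves Def.~\ref{def:sep}(c), and so part \emph{i}.

We also record a bound on the condition number. For a fixed regular $h$, apply \eqref{eq:dual} to a bump function that equals $1$ at one site and $0$ at the others. This shows that $\log\cond(K)=O(\log n+\log(1+1/\beta))$, where $\beta$ is the least distance between sites. Changing the range only rescales the sites.

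\paragraph{Part ii.}
By part \emph{i} and Thm.~\ref{thm:local}.\emph{i}, $C$ is $(c,\alpha)$-separable. Apply Thm.~\ref{thm:local}.\emph{ii} with $t:=\lceil(c'/\varepsilon)^{8/\alpha}\rceil$.

\paragraph{Part iii.}
Let $h$ be the density of $k$, and let $\eta:=\min\{1,\varepsilon/(4\Lambda)\}$. Finite nonnegative combinations of Gaussian densities are $L^1$-dense among nonnegative integrable functions. So there is an even such combination $g$, and an $\eta'>0$, for which
\[
h'(\omega):=g(\omega)+\eta'(1+|\omega|^2)^{-(D+1)/2}\qquad\text{satisfies}\qquad\int|h-h'|\le\eta .
\]
This choice depends only on $k,\Lambda,\varepsilon$, and its parameters can be taken rational. The covariance of $h'$ is a finite combination of $e^{-|p|}$ and of Gaussians times cosines, so we can evaluate it.

We check that $h'$ is regular. It lies between two positive multiples of $(1+|\omega|)^{-D-1}$, and $|\nabla\log h'(\omega)|=O(1/(1+|\omega|))$. Let $u:=|\omega-\omega'|/|\omega|$. If $u\le1/2$, integrating the gradient along the segment gives $\log(h'(\omega)/h'(\omega'))=O(u)=O(\log(1+u))$. If $u\ge1/2$, then $h'(\omega)/h'(\omega')=O((1+u)^{D+1})$, and the constant is absorbed by a power of $1+u\ge3/2$. So $h'$ is $\kappa$-regular for some $\kappa$, and so are all its dilations.

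Let $C'$ and $C''$ be defined like $C$, with $h'$ and $\max\{h,h'\}$ in place of $h$. The matrix $C''-C$ is positive semidefinite with diagonal at most $\eta$, and $C\succeq I/\Lambda$. For every $s$-set $S$, concavity of $\ldet$ gives
\[
0\le\ldet C''[S]-\ldet C[S]\le\tr\bigl(C[S]^{-1}(C''-C)[S]\bigr)\le\Lambda\eta s .
\]
The same holds with $C'$ in place of $C$. Hence $|\ldet C'[S]-\ldet C[S]|\le\varepsilon s/4$.

By part \emph{i} and Thm.~\ref{thm:local}.\emph{i}, $\Lambda C'$ is separable, with constants that do not depend on the sites, $\ell$ or $w$. Also $\Lambda C'\succeq I$, and its diagonal is at most $\Lambda(\Lambda+2)$. Apply Thm.~\ref{thm:local}.\emph{iii} to $\Lambda C'$, with $t$ large enough for error $\varepsilon s/2$. The resulting set has error at most $\varepsilon s$ for $C$.

\paragraph{Part iv.}
Independent set is NP-hard on planar graphs of maximum degree three \cite{GJ}. Such a graph has a polynomial-size drawing, computable in polynomial time, in which vertices are integer points and edges are internally disjoint grid paths \cite{Valiant}. Magnify the drawing by $10$. Divide each magnified grid segment into $10$ equal parts, except for one segment of each edge, which we divide into $9$. The endpoints of the parts, and any isolated vertices, are our $n$ sites.

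Each edge has received an even number of new vertices. So the independence number of the subdivided graph exceeds the original one by half the number of new vertices. Adjacent sites are at distance at most $10/9$, and nonadjacent sites are at distance at least $\sqrt2$.

Let $1/\ell:=\lceil4\log(2n)\rceil$ and $\beta:=e^{-1/\ell}\le(2n)^{-4}$. Then $\|C-I\|\le n\beta\le1/2$. If $S$ contains two adjacent sites, the inequalities of Fischer and Hadamard give
\[
f(S)\le\log(1-\beta^{20/9})\le-\beta^{20/9}.
\]
If $S$ is independent, then $E:=C[S]-I$ has trace $0$ and $\|E\|_F^2\le n^2\beta^{2\sqrt2}\le\beta^{20/9}/4$. Since $\log(1+\lambda)\ge\lambda-\lambda^2$ for $|\lambda|\le1/2$, we get $f(S)\ge-\beta^{20/9}/4$.

So any algorithm with additive error at most $\beta^{20/9}/2$ returns an independent $s$-set whenever one exists. This error is at least $n^{-O(1)}$, which proves both claims. \qed

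\subsection{Proof of Theorem \ref{thm:line}}

We identify a $q$-set of indices with its increasing $q$-tuple. These tuples form a distributive lattice under $\wedge$ and $\vee$. For completeness, we prove the following known inequality, using the composition argument of \cite{KR}.

\begin{lem}[see \cite{Skandera,LPP}]\label{lem:minors}
If $G$ is invertible and totally nonnegative, then for all $q$-sets $I,I',J,J'$,
\[
\det G[I,I']\,\det G[J,J']\le\det G[I\wedge J,I'\wedge J']\,\det G[I\vee J,I'\vee J'] .
\]
\end{lem}

\begin{proof}
By the Loewner--Whitney theorem (see \cite{FJ}), $G$ is a product of nonnegative bidiagonal matrices. A bidiagonal $G$ has $G_{ii'}G_{jj'}=0$ whenever $i<j$ and $i'>j'$. Hence each of its minors is the product of the diagonal entries of the submatrix, and
\[
G_{ii'}G_{jj'}\le G_{i\wedge j,\,i'\wedge j'}\,G_{i\vee j,\,i'\vee j'}
\]
for all indices. This proves the inequality for bidiagonal $G$.

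The four functions theorem \cite{AD} states that if nonnegative functions on a finite distributive lattice satisfy $\phi_1(X)\phi_2(Y)\le\phi_3(X\wedge Y)\phi_4(X\vee Y)$ for all $X,Y$, then $\sum\phi_1\sum\phi_2\le\sum\phi_3\sum\phi_4$. Suppose that the inequality holds for totally nonnegative $G_1$ and $G_2$. Take $\phi_1(X):=\det G_1[I,X]\det G_2[X,I']$, and define $\phi_2,\phi_3,\phi_4$ likewise from the other three pairs of sets. By the Cauchy--Binet formula, the inequality holds for $G_1G_2$. \qed
\end{proof}

\paragraph{Part i.}
A \emph{path} is an integer vector $u=(u_0,\ldots,u_n)$ whose increments are $0$ or $1$. Let $S_u:=\{j:u_j>u_{j-1}\}$. Paths are closed under $\wedge$, $\vee$ and the addition of integer constants. We claim that
\begin{equation}\label{eq:super}
f(S_u)+f(S_{u'})\le f(S_{u\wedge u'})+f(S_{u\vee u'}).
\end{equation}
After a common shift, both paths take values in $[0,q]$ for some $q$. Let $G$ be block diagonal with blocks $I_q,C,I_q$. It is invertible and totally nonnegative. To $u$ associate the $q$-set made of the first $u_0$ indices of the first block, the set $S_u$ in the middle block, and the first $q-u_n$ indices of the last block. Its principal minor is $\det C[S_u]$.

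The number of its elements up to a given index has the form $\min\{j,u_0\}$, $u_j$ or $\min\{u_n+j,q\}$, according to the block. Each of these is a nondecreasing function of one coordinate of $u$. So $u\vee u'$ and $u\wedge u'$ correspond to the meet and the join of the two $q$-sets. Thus \eqref{eq:super} follows from Lem.~\ref{lem:minors}.

The concave envelope at $x$ is the maximum of $\mathbb{E}f(S)$ over random sets $S$ with $\Pr(j\in S)=x_j$ for all $j$. Represent each set by its path with $u_0=0$. Among the maximizing distributions, choose one that minimizes $\mathbb{E}\Phi$, where
\[
\Phi(u):=\sum_{0\le i<j\le n}(u_j-u_i)^2 .
\]
Suppose that its support contains $u,u'$ with $\max(u-u')-\min(u-u')\ge2$. Add an integer to $u'$ so that $u-u'$ takes both signs. Move a small equal mass from $S_u$ and $S_{u'}$ to $S_{u\wedge u'}$ and $S_{u\vee u'}$. This preserves the inclusion probabilities, and by \eqref{eq:super} it does not decrease $\mathbb{E}f$.

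Consider a pair $i<j$ at which $u-u'$ has strictly opposite signs. The two new differences between positions $j$ and $i$ lie strictly between the two old ones and have the same sum. For all other pairs, the two differences are unchanged up to order. So $\mathbb{E}\Phi$ strictly decreases, a contradiction.

Hence $\max(u-u')-\min(u-u')\le1$ throughout the support. Since $u_0=u_0'=0$, the support is a chain, and each $u_j$ takes at most two consecutive values. Its mean is $H_j$, which determines its law. A distribution on a chain is determined by the laws of its coordinates. So the distribution is that of $(\lfloor H_j+\theta\rfloor)_j$ with $\theta$ uniform, and the envelope equals $f_{\mathrm{sys}}$. At a $0/1$ point, $S_\theta(x)=S(x)$ for all $\theta$.

\paragraph{Part ii.}
The number of elements of $S_\theta(x)$ in $\{i+1,\ldots,j\}$ is the floor or the ceiling of $H_j-H_i$. So if $x$ is feasible for the relaxation, every $S_\theta(x)$ is feasible for \ref{CMESP}. One of these sets has value at least $f_{\mathrm{sys}}(x)$. The reverse inequality holds because the relaxation contains all feasible $0/1$ points.

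\paragraph{Part iii.}
At a rational $x$, the value $f_{\mathrm{sys}}(x)$ is an explicit rational convex combination of at most $n+1$ values of $f$. So it can be computed to any precision in polynomial time. The function is concave, and its Lipschitz constant is at most $\max_S|f(S)|$ times a polynomial in $n$. Apply the ellipsoid method \cite[\S4.3]{GLS} in the affine hull of the feasible polytope. It finds a feasible $x$ with $f_{\mathrm{sys}}(x)\ge z-\eta/2$, in time polynomial in the input length and $\log(1/\eta)$. Evaluating $f$ on the sets $S_\theta(x)$ to within $\eta/4$ and taking the best gives error at most $\eta$.

If $C$ is rational, its principal minors have polynomial encoding length. Distinct values of $f$ then differ by more than some $\eta$ with $\log(1/\eta)$ polynomial in the input length. For this $\eta$, the set found is optimal. \qed

\end{document}
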